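\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\Leg}{\mathfrak{Leg}}
\newcommand{\Lo}{\mathfrak{L}}
\newcommand{\Em}{\mathfrak{E}}
\newcommand{\Un}{\mathfrak{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

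\title{Decomposition and monodromy of parametric connected-sums of Legendrian embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53D10.}

\begin{abstract}
Fern\'andez, Mart\'inez-Aguinaga and Presas proved that a loop based at a knot of even $\partial$-class, summed with the first, second or third power of K\'alm\'an's loop of trefoils, has non-trivial LCH monodromy. We treat every knot and every power, and determine exactly when the monodromy moves the crossings of the trefoil.

We also prove a parametric version of the Etnyre--Honda connected sum theorem, valid for all Legendrian knots in $(\R^3,\xi_{\std})$. For non-destabilizable long knots it implies that the connected sum is injective on $\pi_1$ and bijective on higher homotopy groups. For stabilized knots injectivity can fail. This answers a question of Fern\'andez and Min.
\end{abstract}

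\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Let $\Leg$ be the space of Legendrian embeddings of the circle in $(\R^3,\xi_{\std}=\ker(dz-y\,dx))$. At the level of path components, connected sums were understood by J. Etnyre and K. Honda \cite{EH}: the prime summands of a Legendrian knot are unique up to reordering them and shifting stabilizations between them. In the smooth category, R. Budney \cite{Bu} determined the whole homotopy type of the space of long composite knots in terms of the summands.

Much less is known about families of Legendrians. T. K\'alm\'an \cite{Ka} attached to each loop its monodromy $\mu$, an automorphism of the Legendrian contact homology (LCH) $H_*$ over $\Z_2$, and computed it for loops of positive torus knots. Links with monodromy of infinite order were found by R. Casals and L. Ng \cite{CN}.

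E. Fern\'andez, J. Mart\'inez-Aguinaga and F. Presas \cite{FMP} defined the connected sum of two spheres of Legendrian embeddings. Their main application concerns K\'alm\'an's loop $\LL_{3,2}$ of right-handed trefoils $K_{3,2}$. They call a knot $K$ of \emph{even $\partial$-class} if it has rotation number zero, no crossings of negative degree, and an even number of words in the differential of each crossing of degree $1$. For such $K$ and any loop $\KK$ based at it, they prove \cite[\S4.5]{FMP} that
\[\mu(\KK\#\LL_{3,2}^j)\neq\Id\quad\text{for } j\in\{1,2,3\}.\]
Fern\'andez and H. Min \cite{FM} determined the embedding spaces of sufficiently positive cables. They also asked whether the connected sum of long Legendrians is injective on homotopy groups \cite[\S1, Further questions]{FM}.

\subsection{The monodromy of a parametric connected sum}
Let $H^t_*(K)$ be the fully non-commutative LCH, whose base point variable $t$ does not commute with the crossings. When $H_*^t(K)\neq0$, let $d(K)\in\{1,2,\dots,\infty\}$ be the multiplicative order of $t$ in this algebra. By convention, the only multiple of $\infty$ is $0$.

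\begin{theorem}\label{thm:main}
Let $K$ be any Legendrian knot. Then $H_*(K\#K_{3,2})\ne0$ if and only if $H_*^t(K)\neq0$. In that case, for every loop $\KK$ based at $K$ and every $j\in\Z$, the monodromy $\mu(\KK\#\LL_{3,2}^j)$ fixes the classes of the three degree $0$ crossings of the trefoil if and only if $j$ is a multiple of $5\,d(K)$.
\end{theorem}

Thus the monodromy is non-trivial for every $j$ not divisible by $5$, under the sole and necessary assumption that the homology on which it acts is non-zero. We also prove that $d(K)=\infty$ for every knot of even $\partial$-class with $\tb\ne-1$, and for every non-trivial positive torus knot of maximal $\tb$. For these knots the monodromy has infinite order for all $j\neq0$ (Corollary \ref{cor:infinite}).

Non-triviality also persists when the trefoil is replaced by an arbitrary knot.

\begin{theorem}\label{thm:general}
Let $\KK_1,\KK_2$ be loops based at knots $K_1,K_2$ in standard position, with $H_*(K_1)\neq0$. If $\mu(\KK_2)$ moves the class of a cycle written in the crossings of the $K_2$-tangle, then $\mu(\KK_1\#\KK_2)\neq\Id$.
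\end{theorem}

\subsection{The homotopy type of a connected sum}
Let $\Em$ be the space of smooth long knots, $\Lo\subset\Em$ the space of long Legendrians, and $\Un\subset\Lo$ the subspace of smoothly trivial ones. We write $\Lo(K)$ for the component of $K$. Let $\Lo\otimes_{\Un}\Lo$ be the two-sided bar construction, whose $p$-simplices are $\Lo\times\Un^p\times\Lo$ and whose faces are connected sums (Definition \ref{def:bar}). On path components it imposes the stabilization-shifting relation of \cite{EH}.

\begin{theorem}\label{thm:square}
The following square is homotopy cartesian:
\[\xymatrix{\Lo\otimes_{\Un}\Lo\ar[r]^-{\#}\ar[d]&\Lo\ar[d]\\ \Em\times\Em\ar[r]^-{\#}&\Em.}\]
In particular, at every base point the upper map is injective on $\pi_1$ and an isomorphism on $\pi_n$ for $n\geq2$.
\end{theorem}

Consider the homomorphisms
\[\#_n:\pi_n\Lo(K_1)\times\pi_n\Lo(K_2)\to\pi_n\Lo(K_1\#K_2).\]
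Theorem \ref{thm:square} leads to a Legendrian counterpart of Budney's theorem.

\begin{theorem}\label{thm:nd}
Let $K_1,\dots,K_m$ be non-destabilizable long Legendrians.
\begin{itemize}
\item[(i)] The map $\#_1$ is injective and $\#_n$ is an isomorphism for $n\ge2$. For $n\geq 2$, the parametric connected sum of \cite{FMP} is also an isomorphism on the groups $\pi_n(\Leg)$ based at the closed knots.
\item[(ii)] If the $K_i$ are prime and $K=K_1\#\cdots\#K_m$, there is a homotopy fibre sequence
\[\Lo(K_1)\times\dots\times\Lo(K_m)\to\Lo(K)\to B\Br_K.\]
Here $\Br_K\subset\Br_m$ is the group of braids whose permutation preserves the Legendrian isotopy types of the summands.
\end{itemize}
\end{theorem}

The hypothesis cannot be removed, so the question of Fern\'andez and Min has a negative answer in general.

\begin{theorem}\label{thm:counter}
If $K_1=K_2$ is the Legendrian unknot with $\tb=-3$ and rotation number zero, then $\#_1$ is not injective.
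\end{theorem}

We do not determine the homotopy type of $\Un$, nor whether $\#_n$ is injective for stabilized summands when $n\geq2$. When $5d(K)$ divides $j$, Theorem \ref{thm:main} makes no claim about classes involving the closure crossing.

The monodromy results use two ingredients of \cite{FMP}: the principle that a small summand is unaffected by the motion of a large one, which we reprove in the form we need, and their diagrammatic computation for the sum of two trefoils. Theorem \ref{thm:square} combines convex surface theory, used as in \cite{EH}, with the semi-simplicial method of S. Galatius and O. Randal-Williams \cite{GRW}.

\section{Constructions with long Legendrians}

\subsection{Long Legendrians and their closures}
A \textbf{long knot} is a properly embedded line in $\R^3$ that agrees with the $x$-axis outside a compact set. Connected sum is concatenation. Spaces of compactly supported objects carry the direct limit of the $C^\infty$-topologies, and we work with compactly generated spaces. ``Equivalence'' means weak homotopy equivalence and ``fibration'' means Serre fibration. Let $S_\pm\in\Un$ be the two stabilizations of the axis. We use the following results.

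\begin{itemize}
\item[(a)] The groups $\Diff_c(\R^3)$ and $\Cont_c(\R^3,\xi_{\std})$ are contractible \cite{Ha,EM}.
\item[(b)] The components of $\Em$ are aspherical, and that of the unknot is contractible \cite{Ha,Ha2}. Let $\Em_m$ consist of the knots with $m$ prime summands. By \cite{Bu}, $\Em_m\simeq\mathcal C_2(m)\times_{\Sigma_m}\Em_1^m$, compatibly with connected sums, where $\mathcal C_2$ is the little squares operad. This gives a homotopy fibre sequence
\[\Em_1^m\xrightarrow{\ \#\ }\Em_m\to B\Br_m,\]
in which pulling a summand through the next one represents a standard braid generator. In particular $\#:\Em\times\Em\to\Em$ is injective on $\pi_1$.
\item[(c)] Every element of $\Un$ is isotopic to a sum of copies of $S_+$ and $S_-$ \cite{EF}. The components of $S_+^{\#m}$ and $S_-^{\#m}$, $m\ge0$, are contractible \cite[Theorem 1.5.3(i)]{FMP2}.
\end{itemize}

The contact tubular neighborhoods of a Legendrian form a contractible space \cite[\S2.1]{FMP}. Hence each $K\in\Lo$ defines a satellite map $\Phi_K:\Leg\to\Leg$, which ties a small copy of $K$, the \textbf{fly}, into every embedding. The \textbf{closure} of $K$ is $\overline K=\Phi_K(\beta)$, where $\beta$ is the standard unknot. Closures are the knots in standard position. The parametric connected sum of spheres $\KK_i$ based at $\overline{K_i}$ is
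\[\KK_1\#\KK_2=\Phi_{K_1}(\KK_2)\cdot\Phi_{K_2}(\KK_1),\]
where each fly is inserted on the appropriate side of the other tangle. By contractibility of the choices,
\begin{equation}\label{eq:assoc}
\Phi_{K'}\circ\Phi_{K}\simeq\Phi_{K'\#K},\qquad \Phi_{K'}(\overline K)\simeq\overline{K'\#K},
\end{equation}
the second naturally in $K$. The same holds with the summands in the other order.

\begin{lemma}\label{lem:closure}
Closure induces isomorphisms $\pi_n(\Lo,K)\cong\pi_n(\Leg,\overline K)$ for $n\ge2$. Every element of $\pi_1(\Leg,\overline K)$ is the product of the closure of a loop in $\Lo$ and conjugates of loops $\Phi_K(u)$, with $u\in\pi_1(\Leg,\beta)$.
\end{lemma}

\begin{proof}
Identify $\R^3$ with $\NS^3\setminus\{\infty\}$ as contact manifolds. The map $(g,K)\mapsto g\circ\overline K$ is an equivalence $U(2)\times\Lo\to\Leg(\NS^3)$. This is the splitting recalled in \cite[\S1.1]{FM}, after straightening the embeddings near the marked point. The projection
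\[\Leg\to\Leg(\NS^3)/SU(2)\simeq\NS^1\times\Lo\]
is a fibration. Its fibre is $\{g\in SU(2):\infty\notin g\circ\overline K\}$, which $g\mapsto g^{-1}(\infty)$ identifies with the knot complement. Closure is a section over $\Lo$ and knot complements are aspherical. This proves the first claim.

The factor $\NS^1$ is generated by $g_\theta\circ\overline K$, where $g_\theta$ runs through the stabilizer of $\infty$ in $U(2)$. The knot group is normally generated by a meridian. A meridian is represented by $g_\theta\circ\overline K$, where $g_\theta\in SU(2)$ and $g_\theta^{-1}(\infty)$ stays outside the tubular neighborhood of $\beta$. In both cases $g_\theta$ keeps this neighborhood in $\R^3$, so the loop is $\Phi_K(g_\theta\circ\beta)$.
\end{proof}

\subsection{Walls}
We write $\|\cdot\|$ for the realization of a semi-simplicial space. A levelwise equivalence induces an equivalence of realizations, and if all face maps are equivalences then the realization is equivalent to the space of $0$-simplices \cite{ERW}.

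\begin{definition}\label{def:bar}
A point of $B_p$ is a knot $K\in\Lo$ with disjoint compact intervals $I_0<\dots<I_p$, such that $K\cap(I_i\times\R^2)=I_i\times\{0\}$ and the $p$ pieces of $K$ between consecutive slabs are smoothly trivial. Face maps forget an interval. We set $\Lo\otimes_\Un\Lo=\|B_\bullet\|$. Replacing $\Lo$ by $\Em$ defines $B^{sm}_\bullet$.
\end{definition}

Rescaling gives $B_p\simeq\Lo\times\Un^p\times\Lo$. By (b), $\|B^{sm}_\bullet\|\simeq\Em\times\Em$. The square in Theorem \ref{thm:square} is the one formed by $\|B_\bullet\|\to\Lo$ and $\|B_\bullet^{sm}\|\to\Em$.

\begin{definition}
A \textbf{wall} for $K\in\Em$ is an embedding $v:I_v\times\R^2\to\R^3$, with $I_v$ a compact interval, which is the inclusion outside a compact set and satisfies $v^{-1}(K)=I_v\times\{0\}$. It is a \textbf{contact wall} if $K\in\Lo$ and $v$ is a contact embedding. We write $v<w$ if $I_v<I_w$, the images are disjoint, and the arc of $K$ between them is smoothly trivial.
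\end{definition}

The relation $<$ is open and transitive. Let $Y_p(K)$ be the space of chains $v_0<\dots<v_p$ of walls, and $X_p(K)$ the subspace of chains of contact walls. Letting $K$ vary in $\Em$, respectively $\Lo$, gives semi-simplicial spaces $Y_\bullet$ and $X_\bullet$.

\begin{lemma}\label{lem:straight}
The inclusions $B_p\subset X_p$ and $B^{sm}_p\subset Y_p$ are equivalences.
\end{lemma}

\begin{proof}
The intervals range over a contractible set, and can be moved by conjugating with the contactomorphisms $(x,y,z)\mapsto(f(x),y/f'(x),z)$. So we may fix them. Let $E$ be the space of contact embeddings of $\bigsqcup I_i\times\R^2$ that equal the inclusion outside a compact set. By isotopy extension, $X_p\to E$ is a fibration, and its fibre over the inclusion is $B_p$. It suffices to show that $E$ is weakly contractible.

Restriction $\Cont_c(\R^3,\xi_{\std})\to E$ is also a fibration, and it is surjective. Indeed, by Alexander's theorem an element of $E$ extends to a compactly supported diffeomorphism. Eliashberg's uniqueness theorem for tight balls \cite{El}, applied in each complementary region, corrects the extension to a contactomorphism.

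The fibre is the product, over the complementary regions, of the groups of contactomorphisms supported in their closures. Rescaling and translating push supports into the interiors, which are contactomorphic to $(\R^3,\xi_{\std})$. By (a), the fibre and the total space are weakly contractible, and so is $E$. The smooth case is the same, with $\Diff_c(\R^3)$.
\end{proof}

The next lemma is our only use of convex surfaces. It involves no parameters.

\begin{lemma}\label{lem:approx}
If $K\in\Lo$, the interior $N$ of any wall for $K$ contains a contact wall.
\end{lemma}

\begin{proof}
Let $v$ be the wall. After a translation, $0$ is interior to $I_v$. Put $P=v(\{0\}\times\R^2)$ and $p=P\cap K$.

\emph{Step 1: making $P$ convex.} Choose Darboux coordinates at $p$ in which $K$ is the $x$-axis. After an isotopy near $p$, the plane $P$ is $\{x=0\}$ near $p$ in these coordinates. It is also $\{x=0\}$ near infinity in the original ones.

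Every graph $\{x=g(y,z)\}$ is transverse to the contact vector field $\partial_x$. By Legendrian realization and Giroux flexibility \cite{Gi}, \cite[\S3]{Ho}, some such graph contains a Legendrian circle that surrounds the origin, meets $\{y=0\}$ twice, and has a standard annular collar. Cutting off $g$, we may assume that it is supported in an annulus around the origin. Using the contactomorphisms $(x,y,z)\mapsto(\varepsilon x,\lambda y,\varepsilon\lambda z)$, insert one copy of this model in $P$ near $p$ and another near infinity, without leaving $N$.

The two circles bound a compact annulus in $P$. By \cite[Proposition 3.1]{Ho}, a $C^\infty$-small perturbation fixing the collars makes it convex, with a contact vector field extending the given ones near the boundary. We obtain a contact vector field near $P$ which is transverse to $P$, tangent to $K$, and equal to $\partial_x$ at infinity. Its dividing set $\Gamma$ contains $p$. By Giroux's tightness criterion $\Gamma$ has no closed component, so it is a line.

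\emph{Step 2: straightening.} The flow identifies a neighborhood of $P$ in $N$ with $(-\delta,\delta)\times P$, and $K$ with $(-\delta,\delta)\times\{p\}$ there. The contact structure extends to a translation-invariant one, $\xi'$, on $\R\times P$. Identify $(P,\Gamma,p)$ with $(\R^2,\{y=0\},0)$, in the standard way at infinity. Then $\xi'=\ker(\eta_1-y\,dx)$, where $\eta_1$ is a $1$-form on the plane that equals $\eta_0=dz$ at infinity.

The contact condition is linear in $\eta$, so the forms $\alpha_s=\eta_s-y\,dx$ with $\eta_s=(1-s)\eta_0+s\eta_1$ are contact. Gray's vector field $V_s\in\ker\alpha_s$ is invariant in $x$ and vanishes for large $(y,z)$. Evaluate the equation $\iota_{V_s}d\alpha_s+\dot\alpha_s=f_s\alpha_s$ on $\partial_x$. Along $\{y=0\}$ this gives $dy(V_s)=0$. There we also have $\eta_s(V_s)=0$ and $\eta_s\wedge dy\ne0$, so $V_s$ is parallel to $\partial_x$. We obtain a contactomorphism $\Psi:(\R^3,\xi_{\std})\to(\R^3,\xi')$ which preserves the $x$-axis and is the identity for large $(y,z)$.

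Finally, let $\chi(x)\geq 0$ be positive exactly on $(-\delta,\delta)$ and equal to $1$ near $0$. The contact vector field of $\alpha_1$ with Hamiltonian $-y\chi(x)$ is complete, tangent to the axis, and has $x$-component $\chi$. Its flow from $\{x=0\}$ defines a contactomorphism $\Theta:\R\times P\to(-\delta,\delta)\times P$, which is the identity near $x=0$ and maps the axis onto its segment. The restriction of $\Theta\circ\Psi$ to a thin slab around $\{x=0\}$ is a contact wall in $N$.
\end{proof}

\subsection{The decomposition theorem}
We use the following case of \cite[Theorem 6.2]{GRW}. Let $Z_\bullet\to Z_{-1}$ be an augmented semi-simplicial space whose simplices are the chains for an open strict partial order on the fibres of $Z_0\to Z_{-1}$. Suppose that this map is surjective and has local sections through every point. Suppose also that all finite subsets of the fibres have strict lower bounds, or that all have strict upper bounds. Then $\|Z_\bullet\|\to Z_{-1}$ is an equivalence.

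\begin{proof}[Proof of Theorem \ref{thm:square}]
By Lemma \ref{lem:straight} we may work with $\|X_\bullet\|\to\Lo$ and $\|Y_\bullet\|\to\Em$. These maps are equivariant under $\Cont_c$ and $\Diff_c$ respectively, so they are fibrations by isotopy extension. We must therefore show that $\|X_\bullet(K)\|\to\|Y_\bullet(K)\|$ is an equivalence for each $K\in\Lo$.

Let $Z_{p,q}$ be the space of chains
\[v_0<\dots<v_p<w_0<\dots<w_q\]
of walls for $K$ in which the $w_j$ are contact walls. Consider the augmentation $Z_{p,\bullet}\to Y_p(K)$. Constant walls provide local sections. Given finitely many contact walls $w^i>v_p$, possibly none, choose a thin wall in a collar to the right of $v_p$, disjoint from all $w^i$. By Lemma \ref{lem:approx} it contains a contact wall $w$. A summand of a trivial knot is trivial, so $v_p<w<w^i$ for all $i$. Hence $\|Z_{p,\bullet}\|\to Y_p(K)$ is an equivalence.

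Likewise $\|Z_{\bullet,q}\|\to X_q(K)$ is an equivalence, since a thin wall just to the left of $w_0$ is an upper bound for any finite set of walls below $w_0$. Thus $\|Z_{\bullet,\bullet}\|$ maps by equivalences to both $\|X_\bullet(K)\|$ and $\|Y_\bullet(K)\|$. The two resulting maps to $\|Y_\bullet(K)\|$ are homotopic, by the straight line in the simplex $(v_0,\dots,v_p,w_0,\dots,w_q)$. So the square is homotopy cartesian.

By (b), the homotopy fibres of the lower map have weakly contractible components. The same then holds for the upper map, which gives the last assertion.
\end{proof}

\subsection{Pulling one knot through another}
Given $A,B\in\Lo$, shrink $A$, slide it from left to right in a contact tubular neighborhood of $B$, and restore its size. This is a path $c_{A,B}$ from $A\#B$ to $B\#A$, as in \cite[\S5.2]{FMP}. We compose paths from right to left and write $1$ for constant paths. Up to homotopy,
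\begin{equation}\label{eq:braid}
c_{A,B\#C}=(1\#c_{A,C})(c_{A,B}\#1),\qquad c_{A,B}\,(1\#f)=(f\#1)\,c_{A,B}
\end{equation}
for every loop $f$ based at $B$. The first identity is immediate. The second follows by sliding $A$ along every knot of $f$.

\begin{proof}[Proof of Theorem \ref{thm:nd}]
Let $\Lo^{nd}\subset\Lo$ consist of the non-destabilizable knots, and let $\Un_0$ be the component of the axis. Consider the simplices of $B_\bullet$ whose outer pieces lie in $\Lo^{nd}$ and whose inner pieces lie in $\Un_0$. By (c), a simplex has this form if and only if any given one of its faces does. These simplices therefore span a union of components of $\Lo\otimes_\Un\Lo$. Their face maps are equivalences, because $\Un_0$ is contractible. Hence $\Lo^{nd}\times\Lo^{nd}\to\Lo\otimes_\Un\Lo$ is an equivalence onto a union of components. Part (i) follows from Theorem \ref{thm:square}, Lemma \ref{lem:closure} and \eqref{eq:assoc}.

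For (ii), note that $\Lo^{nd}$ is closed under connected sum, by the theorem of Etnyre and Honda \cite{EH}. Pasting homotopy cartesian squares, we find inductively that $(\Lo^{nd})^m$ is equivalent to a union of components of the homotopy pullback $\Lo\times^h_\Em\Em^m$. By (b), the part $F$ of this pullback lying over $\Em_1^m$ is the homotopy fibre of $\Lo\cap\Em_m\to B\Br_m$.

Thus each ordering of the $K_i$ gives a component of $F$, equivalent to $\prod\Lo(K_i)$. Two orderings give the same component exactly when their sequences of Legendrian types agree. The paths $c_{A,B}$ lift the standard braid generators: using the contact framing changes the smooth path only by a rotation of the small summand, which is a loop in the fibre. So $\Br_m$ acts on these components by permuting the summands, and the stabilizer of the given one is $\Br_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
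Abbreviate $S_\pm$ to $\pm$. Let $\lambda=c_{-,+}c_{+,-}$ and $\lambda'=c_{+,-}c_{-,+}$, which are loops based at $S_+\#S_-$ and $S_-\#S_+$. By (c), the loop $c_{+,+}$ is null-homotopic. Applying \eqref{eq:braid} with $A=S_+$ and $f=\lambda$ gives, at $S_+\#S_-\#S_+$,
\[\lambda\#1=(1\#c_{+,-})(1\#\lambda)(1\#c_{+,-})^{-1}=1\#\lambda'.\]
Exchanging signs, $\lambda'\#1=1\#\lambda$ at $S_-\#S_+\#S_-$. Therefore, at $S_+\#S_-\#S_+\#S_-$,
\[\lambda\#1\#1=1\#\lambda'\#1=1\#1\#\lambda.\]
So $\#_1(\lambda,\lambda^{-1})=1$, and it remains to prove that $\lambda\neq1$.

Parametrize long knots by arclength and put $\Delta=\{s<s'\}\subset\R^2$. For a generic loop $K^\theta$, consider the triples $(s,s',\theta)$ with $K^\theta(s')$ vertically above, respectively below, $K^\theta(s)$. They are the preimages of the two poles under the secant map. Since Legendrians are nowhere vertical, they form disjoint closed oriented curves $C^+,C^-$ in the solid torus $\Delta\times\NS^1$. A homotopy of loops gives disjoint bordisms. Hence their linking number, for the standard embedding of the solid torus, is a homotopy invariant. It vanishes on constant loops.

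The Lagrangian projections of $S_+$ and $S_-$ are single curls turning in opposite directions. One contributes a point to $C^+$ and the other a point to $C^-$. When a small curl slides along the other one, its crossing moves parallel to the diagonal $s=s'$ and passes between the diagonal and the crossing $q$ of the large curl. All other crossings that arise lie near $q$ in $\Delta$ and belong to the same curve as $q$, so they do not change the linking number. Each of the two slides is therefore a half twist of the two points, in the same sense. The linking number of $\lambda$ is $\pm1$.
\end{proof}

\section{LCH monodromy with a base point}

\subsection{The algebra of a tangle}
Let $\gamma\in\Leg$ have generic Lagrangian projection, and mark a parameter value as a base point. The DGA $\Al^t(\gamma)$ is generated over $\Z_2$ by the crossings and by $t^{\pm1}$, subject only to $tt^{-1}=t^{-1}t=1$. Its differential counts immersed polygons and records $t^{\pm1}$ at each passage through the base point \cite{NR,EN}. Its homology is $H^t_*(\gamma)$. Setting $t=1$ gives Chekanov's DGA $\Al(\gamma)$ \cite{Ch}, with homology $H_*(\gamma)$. The area of a polygon is the height of its positive corner minus the heights of its negative corners. We ignore gradings unless they are mentioned.

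For a generic $K\in\Lo$, the same count defines a DGA $A_K$ on the crossings of $K$, without $t$. The projection of $\beta$ is a figure eight with one crossing $a$. We put the fly on one lobe and the base point on the other. For area reasons, a polygon with positive corner in the fly cannot leave the fly, and one with positive corner at $a$ covers exactly one lobe once. Thus, after possibly renaming $t^{-1}$ as $t$,
\[\Al^t(\overline K)=A_K\langle a,t^{\pm1}\rangle,\qquad\partial a=t+W_K.\]
The cycle $W_K\in A_K$ is the word associated to the tangle in \cite[\S4.1]{FMP}. The same argument, with two flies that are small compared to their distance, gives
\[\Al(\overline{K_1\#K_2})=(A_{K_1}*A_{K_2})\langle a\rangle,\qquad\partial a=1+W_{K_1}W_{K_2}.\]
We write $\iota_K$ for the map from $H_*(A_K)$ to the LCH of the closure of any sum containing $K$.

\subsection{Holonomies}
Each bifurcation in a generic path induces a quasi-isomorphism of the algebras $\Al^t$ fixing $t$, its \textbf{holonomy} \cite{Ch,Ka,NR,EN}.
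\begin{itemize}
\item A triple point move fixes all crossings, except that it may send the highest of the three, $x$, to $x+zy$.
\item A move cancelling two crossings with $\partial x=y+w$ sends $x\mapsto0$ and $y\mapsto w$, and fixes the others.
\item A move creating two crossings is inverse on homology to the previous one, and fixes all crossings lower than the new pair.
\item When the base point passes a crossing $c$, that crossing is sent to $t^{\pm1}c$ or $ct^{\pm1}$, and the others are fixed.
\end{itemize}
A generic path thus induces an isomorphism $\mu^t$ on $H^t_*$, and the reversed path induces the inverse. Setting $t=1$ gives K\'alm\'an's monodromy $\mu$, which depends only on the homotopy class of the loop \cite{Ka}. We shall not need homotopy invariance of $\mu^t$.

\section{The monodromy of parametric connected-sums}

\subsection{A product formula}
The first part of the following lemma is the fly lemma of \cite[\S4.3]{FMP}.

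\begin{lemma}\label{lem:fly}
Let $K\in\Lo$ be generic and let $u$ be a loop in $\Leg$. Then $\Phi_K(u)$ has a generic representative whose holonomies fix every crossing of $K$. If $u$ is based at $\beta$, this representative has $\mu^t=\Id$.
\end{lemma}

\begin{proof}
Straighten the embeddings of $u$ near the insertion point. Carry the fly by the strict contactomorphisms that cover Euclidean motions of the plane, so that its diagram moves rigidly. By compactness, all crossings other than those of $K$ have height bounded below independently of the size of the fly. Make the crossings of $K$ much lower than this bound and perturb the loop to be generic.

No move involves only crossings of $K$, and the base point never meets them. So a cancelled or created pair, and the highest crossing of a triple point, are all above the bound. The first claim follows from the list of holonomies.

If $u$ is based at $\beta$, the composite holonomy $g$ is an endomorphism of $\Al^t(\overline K)$ fixing $A_K$ and $t$. Hence $z=g(a)+a$ is a cycle. Define a linear map $h$ by the rule $h(xy)=h(x)y+g(x)h(y)$ and
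\[h|_{A_K}=0,\qquad h(a)=0,\qquad h(t)=z,\qquad h(t^{-1})=t^{-1}zt^{-1}.\]
The maps $\partial h+h\partial$ and $g+\Id$ both satisfy the same rule as $h$. They agree on generators, since $h(\partial a)=h(t+W_K)=z$. So they are equal, and $g$ is the identity on homology.
\end{proof}

\begin{proposition}\label{prop:product}
For each loop $\KK$ based at $\overline K$ there is an automorphism $\phi_\KK$ of the algebra $H_*(A_K)$ such that, for every $K'$, every loop $\KK'$ based at $\overline{K'}$ and every $j\in\Z$,
\[\mu(\KK'\#\KK^j)\circ\iota_K=\iota_K\circ\phi_\KK^{\,j}.\]
The same holds for $\KK^j\#\KK'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closure}, $\KK=\overline\ell\cdot\nu$, where $\ell$ is a generic loop of long Legendrians and $\nu$ is a product of conjugates of loops $\Phi_K(u)$. Let $\phi_\KK$ be the composite of the holonomies of $\ell$ on $H_*(A_K)$.

By \eqref{eq:assoc}, $\Phi_{K'}(\overline\ell)$ is the closure of $K'\#\ell$. Its moves are those of $\ell$, performed inside the $K$-tangle. The formulas for triple point moves and cancellations restrict to those of $A_K$, and creations are their inverses on homology. Thus $\mu(\Phi_{K'}\overline\ell)\circ\iota_K=\iota_K\circ\phi_\KK$.

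Again by \eqref{eq:assoc}, $\Phi_{K'}(\nu)$ is a product of conjugates of loops $\Phi_{K'\#K}(u)$. By Lemma \ref{lem:fly} it has a representative with $\mu^t=\Id$. Its monodromy $\mu$ therefore fixes the image of $H_*^t\to H_*$, which contains the image of $\iota_K$.

Finally, $\mu(\Phi_K\KK')$ fixes the image of $\iota_K$ by Lemma \ref{lem:fly}. Since $\Phi_{K'}$ induces a homomorphism on $\pi_1$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $a^{(i)}$ be the closure crossing of $\overline{K_i}$. The inclusions of the $A_{K_i}$ extend to a DGA map
\[\Al(\overline{K_1\#K_2})\to\Al(\overline{K_1})\otimes\Al(\overline{K_2}),\qquad a\mapsto a^{(1)}\otimes W_{K_2}+1\otimes a^{(2)}.\]
Since $H_*(\overline{K_1})\neq0$, the K\"unneth formula shows that a class of $H_*(A_{K_2})$ which is non-zero in $H_*(\overline{K_2})$ is also non-zero in $H_*(\overline{K_1\#K_2})$.

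By the hypothesis and Proposition \ref{prop:product}, with $K'$ the axis, some class $\phi_{\KK_2}(x)+x$ is non-zero in $H_*(\overline{K_2})$. By the same proposition, $\mu(\KK_1\#\KK_2)$ moves $\iota_{K_2}(x)$.
\end{proof}

\subsection{Representations of the trefoil}
Let $T$ be the long trefoil. By \cite{Ka} and \cite[\S4.2]{FMP}, $A_T$ has generators $b_1,b_2,b_3$ of degree $0$ and $a_1$ of degree $1$, with
\[\partial a_1=1+b_1+b_3+b_1b_2b_3,\qquad W_T=b_2+QP,\]
where $P=1+b_1b_2$ and $Q=1+b_2b_3$. Put $\Lambda=H_0(A_T)$ and $W=b_1+b_3+b_3b_2b_1$. Over $\Lambda$,
\[\prod_{i=1}^3\begin{pmatrix}b_i&1\\1&0\end{pmatrix}=\begin{pmatrix}1&P\\Q&b_2\end{pmatrix}\quad\text{has inverse}\quad\begin{pmatrix}b_2&1+b_2b_1\\1+b_3b_2&W\end{pmatrix},\]
as one sees by inverting each factor. Multiplying these two matrices in both orders gives
\begin{equation}\label{eq:rel}
PW=1+b_2b_1,\qquad WQ=1+b_3b_2,\qquad W_TW=WW_T=1.
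\end{equation}
In particular $[W_K]=\iota_T(W)$ in $H_*(\overline{K\#T})$.

A differential vector space is the sum of its homology and a contractible one. Hence every linear map on its homology is induced by a chain map, invertible if the linear map is, and chain maps that vanish on homology are null-homotopic. We combine this with an Eilenberg swindle.

\begin{lemma}\label{lem:rep}
Let $M$ be a differential $A_K$-module such that $W_K$ acts on $H(M)$ by an invertible operator $w$. Let $X_0$ be any linear automorphism of $H(M)$. Then the diagonal action of $A_K$ on $\mathbb M=\bigoplus_{n\in\Z}M$ extends to $\Al(\overline{K\#T})$, in such a way that on $H(\mathbb M)$
\[b_1=X,\qquad b_2=X^{-1}(1+Y),\qquad b_3=Y^{-1}(1+X),\qquad W=w.\]
Here $X$ maps the $n$-th summand to the $(n+1)$-st by $X_0$, and $Y$ is invertible and preserves each summand. The same holds for $T\#K$.
\end{lemma}

\begin{proof}
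Define $Y=\bigoplus Y_n$ by $Y_0=\Id$ and $Y_{n+1}X_0=X_0Y_nw$ for all $n\in\Z$. Then $Y^{-1}X^{-1}YX=w$. With the stated values of the $b_i$ we have $P=Y$, so $b_1+Pb_3=1$. This is the relation defining $\Lambda$. Moreover
\[W=b_1+b_3(1+b_2b_1)=X+Y^{-1}(1+X)X^{-1}YX=Y^{-1}X^{-1}YX=w,\]
so $W_T=w^{-1}$. Lift the $b_i$ to chain maps of $\mathbb M$. Then $\partial a_1$ and $\partial a$ act as zero on homology, and we let $a_1$ and $a$ act by null-homotopies.
\end{proof}

\subsection{K\'alm\'an's loop}
Let $\phi$ be the automorphism that Proposition \ref{prop:product} associates with $\LL_{3,2}$. It preserves degrees, and hence $\Lambda$.

\begin{lemma}\label{lem:pentagon}
We have $\phi(W)=W$, and $\phi^5(x)=W^{-1}xW$ for all $x\in\Lambda$. For $r=0,\dots,4$, the elements $\phi^r(b_1)$ are
\[b_1,\qquad PW,\qquad b_2W,\qquad QW,\qquad W^{-1}b_3W.\]
\end{lemma}

\begin{proof}
For $K$ of even $\partial$-class, the computation in \cite[\S4.5]{FMP} shows that $\mu(\KK\#\LL_{3,2})$ acts by
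\[b_1\mapsto(1+b_1b_2)W_K,\qquad b_2\mapsto1+b_2b_3,\qquad b_3\mapsto b_1.\]
We use it only for $K=T$. Lemma \ref{lem:rep} with $M=\Lambda$ shows that the copy of $\Lambda$ coming from either summand injects into $H_*(\overline{T\#T})$. Hence, in $\Lambda$,
\[\phi(b_1)=PW,\qquad\phi(b_2)=Q,\qquad\phi(b_3)=b_1.\]
By \eqref{eq:rel}, $QPW=1+b_2W$ and $\phi(b_1)=1+b_2b_1$. Therefore
\begin{align*}
\phi(W)&=PW+b_1+b_1QPW=PW+b_1b_2W=W,\\
\phi^2(b_1)&=1+QPW=b_2W,\\
\phi^3(b_1)&=QW.
\end{align*}
Applying $\phi$ to $WQ=1+b_3b_2$ gives $W\phi(Q)=1+b_1Q=b_3$. So $\phi^4(b_1)=W^{-1}b_3W$ and $\phi^5(b_1)=W^{-1}b_1W$. Finally, $\Lambda$ is generated by $W^{\pm1}$ and the orbit of $b_1$, so $\phi^5$ is conjugation by $W$.
\end{proof}

\begin{remark}
In the variables $X,Y$ this is a form of Kontsevich's non-commutative rank two recurrence of type $A_2$, whose periodicity up to conjugation by the commutator is known; see \cite{DK}.
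\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write the knot as a closure $\overline K$, and put $d=d(K)$. By Proposition \ref{prop:product}, the monodromy sends $\iota_T(b_i)$ to $\iota_T\phi^j(b_i)$, whatever $\KK$ is.

Consider first $\Al(\overline{K\#T})$ as a left $A_K$-module. On its homology, $W_K$ acts as multiplication by the unit $\iota_T(W)$. Let $t$ act by a chain automorphism inducing this operator, and let the closure crossing of $\overline K$ act by a null-homotopy of $t+W_K$. This makes $H_*(\overline{K\#T})$ a unital module over $H^t_*(\overline K)$, on which $t$ acts as $\iota_T(W)$. Thus $H^t_*(\overline K)=0$ implies $H_*(\overline{K\#T})=0$. Also $\iota_T(W)^d=1$ when $d$ is finite. By Lemma \ref{lem:pentagon}, the classes of the $b_i$ are fixed whenever $5d$ divides $j$.

Suppose now that $H^t_*(\overline K)\neq0$. Apply Lemma \ref{lem:rep} to $M=\Al^t(\overline K)$, so that $w$ is left multiplication by $t$. Since $H(\mathbb M)\neq0$, we get $H_*(\overline{K\#T})\neq0$.

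Write $j=5m+r$ with $0\le r\le4$. By Lemma \ref{lem:pentagon}, $\phi^j(b_1)$ acts on $H(\mathbb M)$ as $w^{-m}Z_rw^m$, where $Z_0=X$ and
\begin{align*}
Z_1&=Yw,&Z_2&=X^{-1}(1+Y)w,\\
Z_3&=X^{-1}(1+Y^{-1}+Y^{-1}X)w,&Z_4&=w^{-1}Y^{-1}(1+X)w.
\end{align*}
Grade $H(\mathbb M)$ by the index of the summand. Then $w$ and $Y$ have degree $0$, and $X\neq0$ has degree $1$. The operators $Z_1,Z_2,Z_3$ have no component of degree $1$, and $Z_4$ has a non-zero component of degree $0$. So the class of $b_1$ is moved if $r\ne0$.

If $r=0$ and $d$ does not divide $m$, then $1$ and $t^m$ are distinct and non-zero, hence linearly independent over $\Z_2$. Choose $X_0$ with $X_0(1)=1$ and $X_0(t^m)=1+t^m$. It does not commute with $w^m$, so $w^{-m}Xw^m\ne X$. Again the class of $b_1$ is moved.
\end{proof}

\begin{remark}
Suppose that $K$ has rotation number zero and no crossings of negative degree, that $H^t_*(\overline K)\neq0$, and that $\KK$ is constant. Then $H_0(\overline{K\#T})$ is generated by the degree $0$ crossings, and those of $K$ are fixed. So $\mu(\KK\#\LL_{3,2})$ has order exactly $5d(K)$ on $H_0$. For the standard unknot $d=1$, and we recover K\'alm\'an's order five.
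\end{remark}

\section{Families of loops with monodromy of infinite order}

\subsection{A criterion for $d(K)=\infty$}
An augmentation is a graded DGA map $\Al(\overline K)\to\Z_2$. We write $LCH$ for the associated linearized homology. Sabloff duality \cite{Sa} states that $\dim LCH_k=\dim LCH_{-k}$ for $k\ne\pm1$, and $\dim LCH_1=\dim LCH_{-1}+1$. By \cite[Theorem 1.3]{CEKSW}, the cup product $LCH^0\otimes LCH^0\to LCH^1$, evaluated on a suitable class of degree $1$, is a non-degenerate pairing.

\begin{proposition}\label{prop:order}
Suppose that $\overline K$ has rotation number zero, no crossings of negative degree, an augmentation, and $\tb\ne-1$. Then $d(K)=\infty$.
\end{proposition}

\begin{proof}
Shift the generators by the augmentation, so that $\partial$ has no constant terms. Let $(C,\partial_1)$ be the linearized complex of $A_K$. That of $\overline K$ is obtained by adding the generator $a$ of degree $1$. By duality, $LCH$ is concentrated in degrees $0$ and $1$, with $\dim LCH_1=1$. Its Euler characteristic is $\tb$, so $n=\dim LCH_0=\tb+1$ is non-zero.

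The knot $\overline{K\#K}$ also has an augmentation and no crossings of negative degree. So its $LCH_1$ is one-dimensional, and it contains $H_1(C)\oplus H_1(C)$. Thus $H_1(C)=0$, and the long exact sequence for $\overline K$ gives $H_0(C)\cong LCH_0$. We can therefore write
\[C_1=\partial_1C_2\oplus E,\qquad C_0=\partial_1E\oplus\langle x_1,\dots,x_n\rangle,\]
with $\partial_1$ injective on $E$.

Let $R=\Z_2\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$, with maximal ideal $\mathfrak m$. Define an algebra map $\rho:A_K\to R$ that kills the generators of positive degree and fixes the $x_i$. Its values on $\partial_1E$ lie in $\mathfrak m^2$ and are obtained by solving $\rho(\partial e)=0$, for $e\in E$, order by order.

For $z\in C_2$, each non-linear word of $\partial z$ has one letter of degree $1$ and at least one of degree $0$. So if $\rho\partial(C_1)\subset\mathfrak m^k$, the identity $\partial^2z=0$ gives $\rho\partial(\partial_1z)\in\mathfrak m^{k+1}$, and then $\rho\partial(C_1)\subset\mathfrak m^{k+1}$. Hence $\rho\partial=0$. Write $\rho(W_K)=1+f$ with $f\in\mathfrak m$. Setting $\rho(t)=1+f$ and $\rho(a)=0$ extends $\rho$ to a DGA map on $\Al^t(\overline K)$.

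Suppose that $f=0$, so that $\rho$ is defined on $\Al(\overline K)$. On $C_0$, expand
\[\rho=\sum_i\xi_i\,x_i+\sum_{i,k}\eta_{ik}\,x_ix_k+\cdots.\]
The cocycles $\xi_i$ give a basis of $LCH^0$. The quadratic terms of $\rho\partial=0$ say that $\xi_i\cup\xi_k$ is the coboundary of $\eta_{ik}$. This contradicts non-degeneracy, so $f\neq0$.

For $q$ odd, $(1+f)^{2^kq}=1+f^{2^k}+\cdots$ differs from $1$, because $R$ is a domain. Hence $t$ has infinite order.
\end{proof}

\subsection{Examples}
A knot of even $\partial$-class has an augmentation: send every crossing of degree $0$ to $1$. Positive torus knots of maximal $\tb$ have augmentations and only crossings of degrees $0$ and $1$ \cite{Ka}. These properties pass to connected sums, under which $\tb+1$ is additive. Theorem \ref{thm:main} and Propositions \ref{prop:product} and \ref{prop:order} give the following.

\begin{corollary}\label{cor:infinite}
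Let $K$ be of even $\partial$-class with $\tb\neq-1$, or a connected sum of one or more non-trivial positive torus knots of maximal $\tb$. Then $\mu(\KK\#\LL_{3,2}^j)$ has infinite order for every loop $\KK$ based at $K$ and every $j\ne0$.
\end{corollary}

In particular, the three families of loops in \cite[\S5]{FMP} have monodromy of infinite order for every non-zero exponent, as soon as one of the summands of $K$ has $\tb\neq-1$. The corollary also covers the $(n,2)$-torus knots with $n\equiv2\pmod3$, which are not of even $\partial$-class.

K\'alm\'an's loop $\Omega_{p,q}$ of $(p,q)$-torus knots has monodromy of order $p+q$ on $H_0$ \cite[Theorem 1.3]{Ka}. Theorem \ref{thm:general} therefore gives further families.

\begin{corollary}
Let $\LL$ be any loop of embeddings that parametrizes $\Omega_{p,q}^j$, where $p+q$ does not divide $j$. If $H_*(K)\neq0$, then $\mu(\KK\#\LL)\neq\Id$ for every loop $\KK$ based at $K$.
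\end{corollary}

Finally, for sums of positive torus knots we can describe all families.

\begin{corollary}
Let $K$ be a connected sum of $m$ non-trivial positive torus knots of maximal $\tb$. Then the inclusion of $\Lo(K)$ in its smooth component is an equivalence. In particular, $\Lo(K)$ is aspherical, with fundamental group $\Z^m\rtimes\Br_K$.
\end{corollary}

\begin{proof}
For a single positive torus knot, the space of long representatives of maximal $\tb$ is equivalent, by inclusion, to the smooth component, which has the homotopy type of a circle \cite[\S1.1.2]{FM}. In particular, two summands of $K$ are Legendrian isotopic exactly when they are smoothly isotopic. The inclusion thus maps the fibre sequence of Theorem \ref{thm:nd}(ii) to Budney's, by equivalences on the fibre and on the base.
\end{proof}

\end{document}
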